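\documentclass[twoside,10pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[center]{titlesec}
\usepackage[left=3.5cm,right=3.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{indentfirst}
\titleformat{\section}{\centering\normalsize}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\reach}[1]{\xrightarrow{\ #1\ }}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Proof}{\noindent\textbf{Proof}\hspace{0.3cm}}
\newcommand{\End}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\bf\large
A SHORT PROOF OF THE VARIATIONAL PRINCIPLE\\
FOR CONTACT TONELLI HAMILTONIAN SYSTEMS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
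\end{center}

\begin{quote}
\small{\sc Abstract.} We give a short proof of the implicit variational
principle of Wang and Yan for the contact flow of a Tonelli Hamiltonian
$H(x,u,p)$. The proof rests on basic facts about ordinary differential
equations and on one finite-dimensional minimization over broken orbits.
It also shows that the Osgood growth assumption can be dropped.
\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Let $M$ be a closed connected smooth manifold. For a Tonelli Hamiltonian on
$T^*M$, any two points of $M$ are joined in any prescribed time by an action
minimizing curve, and this curve is the projection of a solution of Hamilton's
equations. Mather theory \cite{M} and weak KAM theory \cite{F} both start from
this fact.

The contact counterpart lives on $T^*M\times\R$, with the contact form
$\alpha=du-p\,dx$. A function $H(x,u,p)$ generates there the system
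\begin{equation}\label{CH}
\begin{cases}
\dot x=H_p,\\
\dot p=-H_x-H_u\,p,\\
\dot u=\langle p,H_p\rangle-H.
\end{cases}
\end{equation}
Throughout, $H$ is of class $C^2$ and satisfies:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: $H_{pp}$ is positive
definite at every point;
\item[\textbf{(H2)}] \textbf{Superlinearity}: each function
$p\mapsto H(x,u,p)$ is superlinear;
\item[\textbf{(H3)}] \textbf{Completeness}: every solution of \eqref{CH} is
defined for all time.
\end{itemize}
The associated Lagrangian is
\[
L(x,u,v):=\max_p\{\langle p,v\rangle-H(x,u,p)\}.
\]
By (H1) and (H2), $L$ is $C^1$ and the Legendre map
$(x,u,p)\mapsto(x,u,H_p)$ is a $C^1$ diffeomorphism. It carries the flow of
\eqref{CH} to a complete $C^1$ flow $\Phi$ on $TM\times\R$.

We prove the following three theorems under (H1)--(H3).

\begin{Theorem}\label{T1}
Let $x_0\in M$, $u_0\in\R$ and $T>0$. Exactly one continuous function
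$h_{x_0,u_0}$ on $M\times(0,T]$ satisfies
\begin{equation}\label{IVP}
h_{x_0,u_0}(x,t)=u_0+\inf_{\substack{\gm(0)=x_0\\ \gm(t)=x}}
\int_0^tL\bigl(\gm(s),h_{x_0,u_0}(\gm(s),s),\dot\gm(s)\bigr)\,ds,
\end{equation}
where $\gm:[0,t]\to M$ runs over continuous, piecewise $C^1$ curves. The
infimum is attained. Every minimizer $\gm$ is $C^1$, and
\[
X(s):=\gm(s),\qquad U(s):=h_{x_0,u_0}(\gm(s),s),\qquad
P(s):=L_v(X(s),U(s),\dot X(s)),
\]
with $U(0):=u_0$, form a solution of \eqref{CH} on $[0,t]$.
\end{Theorem}

\begin{Theorem}\label{T2}
The number $h_{x_0,u_0}(x,t)$ is the least value of $U(t)$ among the solutions
$(X,U,P)$ of \eqref{CH} with $X(0)=x_0$, $U(0)=u_0$ and $X(t)=x$.
\end{Theorem}

\begin{Theorem}\label{T3}
If $(X,U,P)$ solves \eqref{CH}, then $U(t)=h_{X(0),U(0)}(X(t),t)$ for all
sufficiently small $t>0$.
\end{Theorem}

For an arbitrary continuous function on $M\times(0,T]$, the integral in
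\eqref{IVP} may be singular at $s=0$. The infimum is then taken over the curves
for which it exists. Our proof of uniqueness is valid whether it is read as a
Lebesgue integral or as an improper one, and it assumes nothing about the
function as $t\to0$.

These theorems are due to L.~Wang and J.~Yan \cite{WY}, who assume in addition
an Osgood condition: for each compact $K\subset T^*M$ one has
$\langle p,H_p\rangle-H\le f_K(u)$ for $(x,p)\in K$ and $u\ge0$, where $f_K$ is
continuous and positive and $\int_0^\infty du/f_K=\infty$. They cut off the
Lagrangian, solve \eqref{IVP} by an iteration that invokes Tonelli's theorem at
each step, prove the regularity of absolutely continuous minimizers, and then
remove the cut-off. Later treatments replace completeness and the Osgood
condition by a uniform bound on $H_u$. The implicit principle is developed in
that setting in \cite{WWY1,WWY2}. In \cite{CCWY,CCJWY}, Herglotz' variational
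problem is solved instead, by weak compactness and lower semicontinuity in
$W^{1,1}$, followed by a regularity theory based on the Erdmann condition; see
\cite{CHW} for recent work on this basis.

The proof below needs no cut-off, no iteration, no compactness theorem for
spaces of curves and no regularity theory for weak minimizers. We define $h$
directly, as the lowest value of $u$ that can be reached from $(x_0,u_0)$. To
see that it is reached by a solution of \eqref{CH}, we minimize over broken
solutions with a fixed number of pieces. One piece of the minimizer must be
slow, completeness keeps its continuation away from the constraints, and so
there are no corners. A separate short argument (Lemma \ref{finite}) takes the
place of the Osgood condition.

Several ingredients are borrowed. The definition of $h$ is Herglotz', as used
in \cite{CCWY}. Spreading a bound from one instant by completeness, and
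comparing with a classical solution of the Hamilton--Jacobi equation, are
devices of \cite{WY} that go back to \cite{M,F} and to Weierstrass. Broken
extremals and corner cutting are classical for geodesics \cite{Mi}, and
auxiliary problems whose restrictions turn out to be inactive are familiar from
the work of Clarke and Vinter \cite{CV}. For Lagrangians independent of $u$,
Soga \cite{S} also avoids absolutely continuous curves, through a
discretization whose mesh tends to zero. Lipschitz estimates obtained by
inserting short geodesics appear in \cite{WWY2}. None of the results of these
works is used in the proofs. To our knowledge, the straightening argument for
contact systems and the removal of the Osgood condition are new.

Section 2 contains an a priori bound and the short time theory. In Section 3,
broken orbits are straightened. In Section 4, the action function is
constructed and the three theorems are proved.

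\section{\sc Paths and short orbits}

In this section we first fix the class of competitors. We then prove one global
and one local lemma about it.

\subsection{Paths}

Embed $M$ in some $\R^m$ and give it the induced Riemannian metric, with
distance $d$. We call $u$ the \emph{height}. The definition of $L$ gives
Fenchel's inequality
\begin{equation}\label{fenchel}
L(x,u,v)+H(x,u,p)-\langle p,v\rangle\ge0,
\quad\text{with equality only if } v=H_p(x,u,p).
\end{equation}
Taking $|p|=k$, we get $L\ge k|v|-C(k,B)$ for $|u|\le B$. Thus $L$ is
superlinear, uniformly at bounded heights.

An \emph{orbit} is the part $(X,U)$ of a solution $(X,U,P)$ of \eqref{CH}. It
satisfies $\dot U=L(X,U,\dot X)$ and is determined by the value of
$(X,U,\dot X)$ at one time. A \emph{path} is a pair $(\gm,w)$ on a compact
interval, where $\gm$ is a continuous, piecewise $C^1$ curve in $M$ and $w$ is
a piecewise $C^1$ function with
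\[
\dot w\ge L(\gm,w,\dot\gm).
\]
At finitely many times, endpoints included, $w$ is allowed to jump, but only
upwards: $w(s-)\le w(s)\le w(s+)$. Orbits are paths. We write
\[
(x,u)\reach{t}(y,u')
\]
if some path of duration $t>0$ starts at $(x,u)$ and ends at $(y,u')$. This
relation is transitive, with durations adding. It persists when $u$ is lowered
or $u'$ is raised.

For $B>0$ put $c=c(B):=1+\max\{|L|:|u|,|v|\le B+1\}$. A minimal geodesic,
together with $w(s)=u+cs$, shows that
\begin{equation}\label{segment}
(x,u)\reach{\tau}(y,u+c\tau)
\qquad\text{if}\quad |u|\le B,\quad d(x,y)\le B\tau,\quad 0<\tau\le 1/c.
\end{equation}

We shall use Gronwall's inequality in the following form. For a piecewise
continuous function $f$, write $\dot f\ge-\lambda|f|$ if $f+\lambda\int|f|$ is
nondecreasing. In that case $f\exp(\lambda\int\operatorname{sgn}f)$ is
nondecreasing as well, so
\begin{equation}\label{gronwall}
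\dot f\ge-\lambda|f|\quad\Longrightarrow\quad
\operatorname{sgn}f\ \text{is nondecreasing}.
\end{equation}

\subsection{A priori compactness}

For $A>0$ let
\[
K_A:=\{(x,u,v):|u|\le A+A^2,\ L(x,u,v)\le A\},\qquad
\mathcal K_A:=\Phi([-A,A]\times K_A).
\]
The first set is compact by superlinearity, and the second by (H3).

\begin{Lemma}[Slow point]\label{slow}
Let $(\gm,w)$ be a path on $[0,t]$ such that
\begin{equation}\label{A}
t\le A,\qquad |w(0)|\le A,\qquad w(t)<w(0)+At.
\end{equation}
Then $(\gm,w,\dot\gm)(s+)\in K_A$ for some $s\in[0,t)$. If the path is an
orbit, then $(\gm,w,\dot\gm)$ stays in $\mathcal K_A$.
\end{Lemma}

\Proof
Let $s$ be the supremum of the times at which $w(s)\ge w(0)+As$. Since $w$
jumps only upwards, we have $s<t$ and $w(s+)=w(0)+As$. After time $s$ the
function $w$ lies below this line, so $L(\gm,w,\dot\gm)(s+)\le\dot w(s+)\le A$.
This proves the first assertion, and the second follows from it.
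\End

\subsection{Short orbits}

\begin{Lemma}[Weierstrass]\label{short}
For each $R>0$ there is $\delta>0$ such that the following holds for $x\in M$,
$|u|\le R$ and $0<\tau\le\delta$.
\begin{itemize}
\item[\rm(i)] If $d(x,y)\le R\tau$, there is an orbit $(X,U)$ on $[0,\tau]$
starting at $(x,u)$, with
\[
X(\tau)=y,\qquad |\dot X|\le d(x,y)/\tau+1,\qquad |U-u|\le1.
\]
\item[\rm(ii)] Let $(X,U)$ be an orbit on $[0,\tau]$ starting at $(x,u)$, with
$|\dot X(0)|\le R+1$. Every other path $(\gm,w)$ on $[0,\tau]$ that starts at
$(x,u)$ and has $\gm(\tau)=X(\tau)$ satisfies $w(\tau)>U(\tau)$.
\end{itemize}
\end{Lemma}

We call the orbit in (i) the \emph{short orbit} from $(x,u)$ to $y$. It is
unique by (ii).

\medskip
\Proof
The initial data $(x,u,v)$ with $|u|\le R$ and $|v|\le R+1$ form a compact set,
so each choice of $\delta$ below can be made uniformly.

(i) Let $(X_v,U_v)$ be the orbit with initial data $(x,u,v)$. For small
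$\delta$ we have $|U_v-u|\le1$ and $|\dot X_v|\le|v|+\frac12$ on $[0,\delta]$.
The map $v\mapsto\frac{d}{ds}\exp_x^{-1}X_v(s)$ is the identity when $s=0$. We
may therefore assume that for $s\le\delta$ it is within $\frac12$ of the
identity, in the $C^1$ norm on the ball $|v|\le R+1$. The same then holds for
its mean over $[0,\tau]$,
\[
G(v):=\tau^{-1}\exp_x^{-1}X_v(\tau).
\]
Write $y=\exp_x(\tau\xi)$ with $|\xi|=d(x,y)/\tau$. The map
$v\mapsto\xi+v-G(v)$ is a contraction of the ball. Its fixed point satisfies
$G(v)=\xi$ and $|v|\le|\xi|+\frac12$, and gives the required orbit.

(ii) Regard the initial momentum $P(0)$ as a vector in $T_xM\subset\R^m$, and
put $\varphi(y):=u+\langle P(0),y-x\rangle$ for $y\in M$. Let $(X^y,U^y,P^y)$
solve \eqref{CH} with initial value $(y,\varphi(y),d\varphi(y))$; for $y=x$
this is the given solution. If $\delta$ is small and $s\le\delta$, the map
$y\mapsto X^y(s)$ is $C^1$-close to the identity, hence a diffeomorphism of
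$M$. So $S(X^y(s),s):=U^y(s)$ defines a $C^1$ function on $M\times[0,\delta]$.

The form $\theta:=\partial_yU^y-\langle P^y,\partial_yX^y\rangle$ vanishes at
$s=0$, and differentiating \eqref{CH} in $y$ gives $\dot\theta=-H_u\theta$.
Hence $\theta\equiv0$, that is, $S_x(X^y(s),s)=P^y(s)$. In particular $S_x$ is
$C^1$, and the last equation of \eqref{CH} becomes $S_s+H(\cdot,S,S_x)=0$.

Now let $f(s):=w(s)-S(\gm(s),s)$ and $p(s):=S_x(\gm(s),s)$. Then $f$ jumps only
upwards, and
\[
\dot f\ge\bigl[L(\gm,w,\dot\gm)+H(\gm,w,p)-\langle p,\dot\gm\rangle\bigr]
+H(\gm,S,p)-H(\gm,w,p)\ge-\lambda|f|,
\]
by \eqref{fenchel}, where $\lambda$ bounds $|H_u|$ on a suitable compact set.
Suppose that $w(\tau)\le U(\tau)$. Then $f(0)=0$ and $f(\tau)\le0$, so
$f\equiv0$ by \eqref{gronwall}. The bracket must then vanish, which means that
$\dot\gm=H_p(\gm,S,S_x)$. The curve $X$ solves the same equation with the same
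initial point, and the right-hand side is $C^1$. Hence $\gm=X$, and $w=U$.
\End

\section{\sc Straightening of broken orbits}

This section contains the main step: any path can be replaced by an orbit that
ends no higher.

\begin{Proposition}\label{straight}
For every path $(\gm,w)$ on $[0,t]$ there is an orbit $(X,U)$ with
\[
X(0)=\gm(0),\qquad U(0)=w(0),\qquad X(t)=\gm(t),\qquad U(t)\le w(t).
\]
\end{Proposition}

\Proof
Choose $A$ so that \eqref{A} holds. Then choose $R$ so that
$|w|,|\dot\gm|\le R$ and
\begin{equation}\label{margin}
|u|,|v|\le R-2\quad\text{on }\mathcal K_A.
\end{equation}
Take $\delta$ from Lemma \ref{short}, and fix an integer $N$ with
$\tau:=t/N\le\delta/2$. A \emph{chain} is a sequence $(x_i,u_i)_{0\le i\le N}$
with $(x_0,u_0)=(\gm(0),w(0))$, $x_N=\gm(t)$ and
\[
|u_i|\le R,\qquad d(x_{i-1},x_i)\le R\tau,\qquad
(x_{i-1},u_{i-1})\reach{\tau}(x_i,u_i)\qquad(1\le i\le N).
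\]
The points $(\gm(i\tau),w(i\tau))$ form a chain.

For a given chain, let $\sigma_i$ be the short orbit from $(x_{i-1},u_{i-1})$
to $x_i$, parametrized on $[(i-1)\tau,i\tau]$. By Lemma \ref{short}, the last
condition above says exactly that $\sigma_i$ ends at height at most $u_i$.
Short orbits have speed at most $R+1$, so continuous dependence on initial data
shows that the chains form a closed, hence compact, subset of
$(M\times[-R,R])^{N+1}$. Choose a chain that minimizes $u_N$, then $u_{N-1}$
among those, and so on. In other words, $(u_N,\dots,u_1)$ is lexicographically
least.

The orbits $\sigma_i$, each followed by a jump up to $u_i$, form a path
$\Gamma$. It satisfies \eqref{A}, because $u_N\le w(t)$. By Lemma \ref{slow},
some $\sigma_j$ passes through $K_A$. Extend $\sigma_j$ to an orbit $\sigma$ on
$[0,t]$. This orbit stays in $\mathcal K_A$, so its height and speed obey
\eqref{margin}.

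\medskip
\noindent\textbf{Claim:} If one of $\sigma_i,\sigma_{i+1}$ is a piece of
$\sigma$, then so is the other.

\noindent\textbf{Proof of the Claim:}
First, $|u_{i-1}|\le R-1$. This is clear if $\sigma_i$ is a piece of $\sigma$.
If $\sigma_{i+1}$ is, then $|u_i|\le R-2$. In this case $\sigma_i$ ends exactly
at height $u_i$, since otherwise we could lower $u_i$ slightly. So
$|u_{i-1}-u_i|\le1$ by Lemma \ref{short}(i).

Next, one of the two steps has length at most $(R-2)\tau$, so
\[
d(x_{i-1},x_{i+1})\le(R-1)\,2\tau.
\]
The short orbit $(X,U)$ of duration $2\tau$ from $(x_{i-1},u_{i-1})$ to
$x_{i+1}$ therefore satisfies $|\dot X|\le R$ and $|U|\le R$.

Suppose that it differs from the part of $\Gamma$ over
$[(i-1)\tau,(i+1)\tau]$. Then $U(2\tau)<u_{i+1}$ by Lemma \ref{short}(ii).
Replacing $(x_i,u_i)$ and $(x_{i+1},u_{i+1})$ by $(X,U)(\tau)$ and
$(X,U)(2\tau)$ gives a lexicographically smaller chain, which is impossible.
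Hence $\sigma_i$ and $\sigma_{i+1}$ are the two halves of one orbit, and the
claim follows.

\medskip
Applying the claim in both directions from $j$, we find that every $\sigma_i$
is a piece of $\sigma$. So $\sigma$ starts at $(\gm(0),w(0))$ and ends over
$\gm(t)$, at height at most $u_N\le w(t)$.
\End

\section{\sc The action function}

We proceed in two steps. The first constructs $h$ and shows that it is finite
and continuous. The second deduces the theorems.

\subsection{Construction and continuity}

For $q=(x_0,u_0,x,t)$ with $t>0$, define
\begin{equation}\label{def}
h(q)=h_{x_0,u_0}(x,t):=\inf\bigl\{u:(x_0,u_0)\reach{t}(x,u)\bigr\},
\qquad\inf\emptyset=+\infty.
\end{equation}
By Proposition \ref{straight}, the infimum may be taken over the final heights
of orbits. If $h(q)<+\infty$, a minimizing sequence of orbits satisfies
\eqref{A} for a single $A$, and so lies in the compact set $\mathcal K_A$. The
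infimum is therefore attained by an orbit, which we call a \emph{minimal
orbit}. In particular $h>-\infty$.

\begin{Lemma}[Continuity]\label{cont}
The function $q\mapsto h(q)\in(-\infty,+\infty]$ is continuous. It is locally
Lipschitz where it is finite.
\end{Lemma}

\Proof
Let $|u_0|\le B$, $1/B\le t\le B$ and $h(q)\le B$. For
$q'=(x_0',u_0',x',t')\ne q$, put
$\eta:=d(x_0,x_0')+|u_0-u_0'|+d(x,x')+|t-t'|$. We show that
\begin{equation}\label{lip}
h(q')\le h(q)+C\eta\qquad\text{if }\eta\le1/C,
\end{equation}
where $C$ depends only on $B$. This gives upper and lower semicontinuity, and
then the Lipschitz bound on exchanging $q$ and $q'$.

By Lemma \ref{slow}, a minimal orbit $(X,U)$ for $q$ stays in a compact set
depending only on $B$. Let $\gm$ follow a minimal geodesic from $x_0'$ to
$X(\eta)$ on $[0,\eta]$, then $X$ on $[\eta,t-2\eta]$, and then a minimal
geodesic to $x'$ on $[t-2\eta,t']$. The last interval has length between $\eta$
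and $3\eta$, so $|\dot\gm|$ is bounded in terms of $B$. Solve
$\dot w=L(\gm,w,\dot\gm)$ with $w(0)=u_0'$. For small $\eta$, the solution
changes by $O(\eta)$ on the two geodesics, and $w-U=O(\eta)$ on the middle
interval by Gronwall's inequality. So $w$ exists on $[0,t']$ and
$w(t')=U(t)+O(\eta)$, which proves \eqref{lip}.
\End

\begin{Lemma}[Finiteness]\label{finite}
The function $h$ is finite everywhere.
\end{Lemma}

\Proof
Let $\gm:[0,t]\to M$ be a minimal geodesic from $x_0$ to $x$, of speed $k$, and
let $c=c(|u_0|+k+1)$. The set
\[
K:=\{(y,u_0,v):L(y,u_0,v)\le c(1+|v|)\}
\]
is compact and contains all points $(y,u_0,0)$. By (H3), some $B$ exceeds every
height on $\Phi([0,t]\times K)$; in particular $B>u_0$. We slide the starting
point along $\gm$ and consider
\[
m(s):=h_{\gm(s),u_0}(x,t-s),\qquad 0\le s<t.
\]
For $s$ close to $t$, \eqref{segment} gives $m(s)\le u_0+c(t-s)<B$.

Suppose that $m(0)=+\infty$. By Lemma \ref{cont}, there is $a\in(0,t)$ such
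that $m(a)=B$ and $m>B$ on $[0,a)$. Let $(X,U)$ be a minimal orbit for $m(a)$,
parametrized on $[a,t]$, and let $v:=\dot X(a)$. Since $U(t)=B$, its initial
data are not in $K$. Hence $v\ne0$ and $\dot U(a)>c(1+|v|)$.

An orbit that climbs so steeply can be joined from an earlier point of $\gm$.
Indeed, put $b:=a-|v|\eta$ and $\tau:=(1+|v|)\eta$, so that $b+\tau=a+\eta$.
For small $\eta>0$,
\[
d(\gm(b),X(a+\eta))\le k|v|\eta+(1+|v|)\eta\le(k+1)\tau,
\qquad U(a+\eta)\ge u_0+c\tau.
\]
By \eqref{segment}, $(\gm(b),u_0)\reach{\tau}(X(a+\eta),U(a+\eta))$. Following
the orbit from there, we get $m(b)\le B$ with $b<a$, a contradiction.
\End

\begin{Lemma}[Domination]\label{dom}
Let $\gm$ be a continuous, piecewise $C^1$ curve on a compact interval in
$[0,\infty)$, and put $\phi(s):=h_{x_0,u_0}(\gm(s),s)$ for $s>0$. Then $\phi$
is locally Lipschitz, and
\[
\dot\phi\le L(\gm,\phi,\dot\gm)\quad\text{almost everywhere.}
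\]
If the interval starts at $0$ and $\gm(0)=x_0$, then $\phi(s)\to u_0$ as
$s\to0$.
\end{Lemma}

\Proof
The Lipschitz property comes from Lemmas \ref{cont} and \ref{finite}. Fix
$s>0$, and solve $\dot w=L(\gm,w,\dot\gm)$ with $w(s)=\phi(s)$. By
transitivity, $\phi\le w$ just to the right of $s$. This gives the inequality
wherever $\phi$ and $\gm$ are differentiable.

If $\gm(0)=x_0$, then \eqref{segment} gives $\phi(s)\le u_0+cs$ for some $c$
and all small $s$. The corresponding minimal orbits satisfy \eqref{A} for a
single $A$, so they lie in $\mathcal K_A$. Hence
$|\phi(s)-u_0|\le s\max_{\mathcal K_A}|L|$.
\End

\subsection{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{T1}:}
Write $h=h_{x_0,u_0}$ for the function \eqref{def}, which is finite and
continuous. For a curve $\gm$ with $\gm(0)=x_0$, let $\phi(s):=h(\gm(s),s)$ and
$\phi(0):=u_0$.

\medskip
\noindent\textbf{(a) The equation.}
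Integrating the inequality of Lemma \ref{dom} gives ``$\le$'' in \eqref{IVP}.
Now take $\gm=X$, where $(X,U)$ is a minimal orbit for $h(x,t)$. The function
$f:=U-\phi$ satisfies
\[
\dot f\ge L(X,U,\dot X)-L(X,\phi,\dot X)\ge-\lambda|f|
\]
for some $\lambda$, and $f(0)=f(t)=0$. By \eqref{gronwall}, $\phi=U$. Since
$\dot U=L(X,U,\dot X)$, equation \eqref{IVP} holds and $X$ attains the infimum.

\medskip
\noindent\textbf{(b) Minimizers.}
If $\gm$ attains the infimum, equality holds almost everywhere in Lemma
\ref{dom}. Then $\phi$ is piecewise $C^1$ and $(\gm,\phi)$ is a path. Apply
Lemma \ref{short} with $R\ge|\phi|,|\dot\gm|$. On an interval $[a,b]$ of length
at most $\delta$, the short orbit from $(\gm(a),\phi(a))$ to $\gm(b)$ ends at
height at least $h(\gm(b),b)=\phi(b)$, by transitivity. By Lemma
\ref{short}(ii), it coincides with $(\gm,\phi)$ on $[a,b]$. These intervals
overlap, so $(\gm,\phi)$ is an orbit on $[0,t]$.

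\medskip
\noindent\textbf{(c) Uniqueness.}
Let $g$ be any continuous solution of \eqref{IVP} on $M\times(0,T]$.
Concatenation of curves gives
\begin{equation}\label{gdom}
g(\beta(b),b)-g(\beta(a),a)\le
\int_a^bL\bigl(\beta(s),g(\beta(s),s),\dot\beta(s)\bigr)\,ds
\end{equation}
for $0<a<b\le T$ and every continuous, piecewise $C^1$ curve $\beta$. Fix
$(x,t)$ and $\epsilon\in(0,1)$. Choose a curve $\gm$ from $x_0$ to $x$ such
that the functions
\[
z(s):=g(\gm(s),s),\qquad w(s):=u_0+\int_0^sL(\gm,z,\dot\gm)
\]
satisfy $w(t)\le g(x,t)+\epsilon$. By \eqref{IVP} on $[0,s]$ and \eqref{gdom}
on $[s,t]$,
\begin{equation}\label{near}
w-\epsilon\le z\le w\quad\text{on }(0,t].
\end{equation}

We first show that $g\le h$. For $0<a<t$, let $(X,U)$ be a minimal orbit on
$[a,t]$ from $(\gm(a),w(a))$ to $x$, and put $f(s):=U(s)-g(X(s),s)$. Then
$f(a)\ge0$ by \eqref{near}, and $\dot f\ge-\lambda|f|$ for some $\lambda$ by
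\eqref{gdom}. Hence $f(t)\ge0$, that is,
\[
g(x,t)\le h_{\gm(a),w(a)}(x,t-a).
\]
Letting $a\to0$ and using Lemma \ref{cont}, we obtain $g(x,t)\le h(x,t)$.

For the opposite inequality we have no bound on $\dot\gm$ as $\epsilon\to0$, so
we compare $g$ with a Lipschitz function. Let $c=c(|u_0|+1)$ and
$0<\rho\le1/c$, and put
\[
\psi(y,s):=h_{x_0,\,u_0-c\rho}(y,s+\rho),\qquad(y,s)\in M\times[0,T].
\]
By \eqref{segment}, $\psi(x_0,0)\le u_0$. Let $\Lambda$ bound both $|\psi|$ and
the Lipschitz constant of $\psi$, and define
\[
\tilde L(y,u,v):=\min\{L(y,u,v),\ \Lambda(1+|v|)\}.
\]
For $|u|\le\Lambda+2$, superlinearity makes the second term the smaller one
once $|v|$ is large. On this range $\tilde L$ is therefore Lipschitz in $u$,
with a constant $\mu$ independent of $y$ and $v$. Note that $\mu$ does not
depend on $\gm$ or $\epsilon$.

By Lemma \ref{dom} and the choice of $\Lambda$, the function
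$\chi(s):=\psi(\gm(s),s)$ satisfies $\dot\chi\le\tilde L(\gm,\chi,\dot\gm)$
almost everywhere. Put $F:=\chi-w$, so that $F(0)\le0$. Wherever $0\le F\le1$,
\eqref{near} gives $0\le\chi-z\le F+\epsilon\le2$, and hence
\[
\dot F\le\tilde L(\gm,\chi,\dot\gm)-\tilde L(\gm,z,\dot\gm)\le\mu(F+\epsilon).
\]
If $\epsilon e^{\mu T}<1$, Gronwall's inequality shows that $F$ never reaches
$1$ and that $F+\epsilon\le\epsilon e^{\mu T}$. Thus
\[
h_{x_0,\,u_0-c\rho}(x,t+\rho)=w(t)+F(t)\le g(x,t)+\epsilon e^{\mu T}.
\]
Let $\epsilon\to0$ and then $\rho\to0$. By Lemma \ref{cont},
$h(x,t)\le g(x,t)$.
\End

\noindent\textbf{Proof of Theorem \ref{T2}:}
Every orbit is a path, and by Lemma \ref{finite} the infimum \eqref{def} is
attained by a minimal orbit.
\End

\noindent\textbf{Proof of Theorem \ref{T3}:}
Apply Lemma \ref{short}(ii) with $R>|U(0)|+|\dot X(0)|$. For $0<t\le\delta$, no
path of duration $t$ from $(X(0),U(0))$ ends over $X(t)$ below the height
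$U(t)$.
\End

\renewcommand{\refname}{\sc References}
\begin{thebibliography}{99}\small

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan,
\emph{Herglotz' variational principle and Lax--Oleinik evolution},
J. Math. Pures Appl. \textbf{141} (2020), 99--136; arXiv:1907.05769.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan,
\emph{Herglotz' generalized variational principle and contact type
Hamilton--Jacobi equations}, in: Trends in Control Theory and Partial
Differential Equations, Springer, 2019; arXiv:1804.03411.

\bibitem{CHW} W. Cheng, S. Hu and K. Wang,
\emph{Generalized Hamiltonian gradient flow of contact type I: regularity of
the fundamental solutions}, arXiv:2608.16846 (2026).

\bibitem{CV} F. H. Clarke and R. B. Vinter,
\emph{Regularity properties of solutions to the basic problem in the calculus
of variations}, Trans. Amer. Math. Soc. \textbf{289} (1985), 73--98.

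\bibitem{F} A. Fathi,
\emph{Weak KAM Theorem in Lagrangian Dynamics}, preliminary version no.~10,
2008.

\bibitem{M} J. N. Mather,
\emph{Action minimizing invariant measures for positive definite Lagrangian
systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Mi} J. Milnor,
\emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{S} K. Soga,
\emph{A remark on Tonelli's calculus of variations}, arXiv:2205.07676 (2022).

\bibitem{WWY1} K. Wang, L. Wang and J. Yan,
\emph{Implicit variational principle for contact Hamiltonian systems},
Nonlinearity \textbf{30} (2017), 492--515.

\bibitem{WWY2} K. Wang, L. Wang and J. Yan,
\emph{Variational principle for contact Hamiltonian systems and its
applications}, J. Math. Pures Appl. \textbf{123} (2019), 167--200;
arXiv:1702.04451.

\bibitem{WY} L. Wang and J. Yan,
\emph{Variational principle for contact Tonelli Hamiltonian systems},
arXiv:1505.02918 (2015).

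\end{thebibliography}

\end{document}
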